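\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\cl}{cl}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ISR}{\textsc{ISR}\xspace}
\newcommand{\VC}{\textsc{Vertex Cover}\xspace}
\newcommand{\decprob}[3]{\begin{center}\begin{minipage}{0.9\linewidth}%
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}\end{center}}

\title{Adapting Stable Matchings Is as Easy as Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

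\begin{document}
\maketitle

\begin{abstract}
When preferences change, one would like to restore stability while keeping most of the current pairs. \textsc{Incremental Stable Roommates} asks for a stable matching whose symmetric difference with the old matching has size at most~$k$. Bredereck et al.\ solved it in $O(2^kn^4)$ time for $2n$ agents without ties. We reduce it, in linear time plus $k^{O(1)}$, to \VC with budget~$k/2$. This gives an $O(n^2+1.1194^k)$-time algorithm, whose dependence on~$n$ is optimal, and a kernel with $2k$ agents. If the recently announced subexponential algorithms for satisfiability are correct, then the term $1.1194^k$ drops to~$2^{o(k)}$. The base $1.1194$ also holds for preferences with ties under strong stability and super-stability. Conversely, \VC with budget~$h$ reduces to the problem with $k\le 3h$. When $k$ is measured above either of two natural lower bounds, our reductions match exactly.
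\end{abstract}

\section{Introduction}

Consider an airline that has grouped its pilots into two-person crews, in such a way that no two pilots would rather fly with each other than with their present colleagues. After a season, the pilots revise their rankings and the crews may no longer be stable. Every crew that is dissolved or newly formed causes work, so the airline looks for a stable assignment close to the one it has. Bredereck, Chen, Knop, Luo, and Niedermeier~\cite{BCKLN} formalized this task as follows.

\decprob{Incremental Stable Roommates (ISR)}
{Preference profiles $\PP_1$ (old) and $\PP_2$ (new) over the same $2n$ agents, a matching~$M_1$ that is stable in~$\PP_1$, and an integer $k\ge 0$.}
{Is some stable matching $M_2$ of $\PP_2$ at distance $\dist(M_1,M_2):=|M_1\Delta M_2|\le k$ from~$M_1$?}

The problem is \textsf{NP}-hard. The main theorem of Bredereck et al.\ states that, without ties, it can be solved in $O(2^kn^4)$ time. (Their search tree has depth at most $k/2$, so their proof in fact supports the base~$\sqrt2$.) This leaves three questions. What is the right dependence on~$k$? What is the right dependence on~$n$? And must ties be excluded? We address all three by tying \ISR to \VC in both directions.

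\subsection{Related work}

To our knowledge, the algorithm of~\cite{BCKLN} has not been improved, and no polynomial kernel has been published. Boehmer, Heeger, and Niedermeier~\cite{BHN} showed that \ISR is \textsf{W[1]}-hard but in \textsf{XP} for the swap distance between the profiles. Boehmer and Heeger~\cite{BH} gave fixed-parameter algorithms, also under strong stability, for adapting a matching that is still stable to forced and forbidden pairs. Cseh and Manlove~\cite{CM} studied stable matchings with as many prescribed pairs as possible. Cheng and Rosenbaum~\cite{CR} parameterized optimal stable matchings by a distance to bipartite instances.

Our methods have several ancestors. Feder~\cite{Feder92,Feder94} encoded stable matchings as the solutions of a 2-SAT formula and related the egalitarian problem to \VC; see also Gusfield and Pitt~\cite{GP}. Misra et al.~\cite{MNRS} reduced \textsc{Min Ones 2-SAT} to \VC with the same budget, and our conflict graph is a counterpart of their construction. We obtain it from the classical fact that medians of stable matchings are stable~\cite{GI,TS,CL}. Iwata, Oka, and Yoshida~\cite{IOY} parameterized integer programs with two variables per constraint above their relaxation. Our preprocessing uses the bipartite double of an instance, as do Dean and Munshi~\cite{DM}, and a high-degree argument in the style of Buss~\cite{BG}.

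For \VC with budget~$h$, the best published bound is $1.25284^h$, due to Harris and Narayanaswamy~\cite{HN}. Recent manuscripts by OpenAI and by Anthropic announce subexponential algorithms for $d$-SAT. Kundu et al.~\cite{KPSXZ} give an account of these claims and derive a subexponential algorithm for \VC from them. Our reductions do not depend on the claims, and we mark the running time that does.

\subsection{Our contributions}

Table~\ref{tab:results} lists the results; $m=O(n^2)$ is the number of acceptable pairs in~$\PP_2$. The main one, Theorem~\ref{thm:main}, turns an \ISR instance into a \VC instance with budget $k/2$ in $O(n+m)+k^{O(1)}$ time. Thus every algorithm for \VC applies to \ISR at an additive cost that is linear in the input. The dependence on~$n$ is optimal: for $k=0$ one has to verify that $M_1$ is stable, which takes $\Omega(n^2)$ queries to the preferences~\cite{GNOR}.

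We also replace $k$ by two smaller parameters. Let $k_0$ be the part of the distance that is forced because some pairs of~$M_1$ lie in no stable matching, and let $\lambda$ be the distance from $M_1$ to the nearest fractional stable matching. For $k-k_0$ and $k-\lambda$, the problem is exactly \VC and \VC above its linear relaxation, respectively, with the parameter doubled. For $k$ itself our two reductions do not quite meet: the converse gives $k\le 3h$ in general, and $k=2h+1$ for graphs with a given Hamiltonian path.

Finally, Bredereck et al.\ conjectured that several of their results extend to strong stability. We confirm this for their main theorem, with the improved base. Under weak stability, ties make the problem \textsf{W[1]}-hard~\cite{BCKLN}.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
Ties & Parameter & Result & \\
\midrule
no & $k$ & $O(2^kn^4)$ time & \cite{BCKLN}\\
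 & & $O(n+m+1.1194^k)$ time & Cor.~\ref{cor:time}\\
 & & $O(n+m)+2^{o(k)}$ time, given subexponential SAT & Cor.~\ref{cor:time}\\
 & & kernel with $2k$ agents & Thm.~\ref{thm:main}\\
 & & no $O(k^{2-\varepsilon})$-bit kernel unless $\textsf{NP}\subseteq\textsf{coNP/poly}$ & Cor.~\ref{cor:lower}\\[1ex]
no & $k-k_0$ & equivalent to \VC & Thms.~\ref{thm:above}, \ref{thm:converse}\\
no & $k-\lambda$ & equivalent to \VC above LP & Thms.~\ref{thm:above}, \ref{thm:converse}\\[1ex]
yes (strong, super) & $k$ & $n^{O(1)}+O(1.1194^k)$ time & Thm.~\ref{thm:ties}\\
yes (weak) & $k$ & \textsf{W[1]}-hard & \cite{BCKLN}\\
\bottomrule
\end{tabular}
\caption{Known and new results for \ISR. Preferences may be incomplete throughout.}
\label{tab:results}
\end{table}

\subparagraph*{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and collects our tools. Section~\ref{sec:algo} contains the algorithms and Section~\ref{sec:hard} the converse reduction. Section~\ref{sec:concl} says what remains open.

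\section{Definitions and notations}\label{sec:prelim}

\paragraph{Preferences and stability.}
Each agent $u$ has a weak order $\succeq_u$ over the agents it finds acceptable, with strict part~$\succ_u$ and ties~$\sim_u$. Acceptability is mutual. We write $M(u)$ for the partner of $u$ in a matching~$M$. If there is none, then $M(u)=\bot$, which ranks below every acceptable agent. Agent $u$ \emph{prefers} $M$ to $M'$ if $M(u)\succ_u M'(u)$, and is \emph{indifferent} if it prefers neither.

Let $\{u,v\}\notin M$ be an acceptable pair with $v\succeq_u M(u)$ and $u\succeq_v M(v)$. Under \emph{super-stability} every such pair \emph{blocks}~$M$. Under \emph{strong stability} it blocks if at least one of the two preferences is strict, and under \emph{weak stability} if both are. A matching without blocking pairs is \emph{stable}. Without ties the three notions coincide. With ties, we fix either strong stability or super-stability and use the word ``stable'' for that notion.

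\paragraph{Instances.}
We never look at~$\PP_1$, and every matching is stable in the profile in which only its own pairs are acceptable. Hence we write an instance as $(\PP,M_1,k)$, where $\PP=\PP_2$ and $M_1$ is any set of disjoint pairs. Acceptability and stability refer to~$\PP$. The set of acceptable pairs is~$E$, and $m=|E|$. A \emph{solution} is a stable matching at distance at most~$k$ from~$M_1$. An agent $u$ with $\{u,M_1(u)\}\in E$ is \emph{content} in~$M$ if $M(u)\succeq_u M_1(u)$.

\paragraph{Known algorithms.}
We use the following results as black boxes. The first two are often stated as $O(n^2)$ for complete lists.

\begin{proposition}\label{prop:sr}
\begin{enumerate}[(i)]
\item Without ties, a stable matching can be found, or its absence detected, in $O(n+m)$ time~\cite{Irving,GI}.
\item For a bipartite profile without ties, the set of all pairs that lie in some stable matching can be computed in $O(n+m)$ time~\cite{Gusfield,GI}.
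\item With ties, a super-stable matching~\cite{IM} and a strongly stable matching~\cite{Kunysz} can each be found, or their absence detected, in polynomial time.
\end{enumerate}
\end{proposition}

We reject instances without a stable matching at once, so we assume that one exists.

\VC asks whether a graph $G$ has a set of at most $h$ vertices meeting all edges. A \emph{fractional cover} is a vector $y\ge0$ with $y_u+y_v\ge1$ for every edge $\{u,v\}$, and $\LP(G)$ is the least total value of such a vector.

\begin{proposition}[Nemhauser and Trotter~\cite{NT}]\label{prop:nt}
In polynomial time one can partition $V(G)$ into $V_0,V_{1/2},V_1$ such that giving the value $i$ to the vertices of $V_i$ is an optimal fractional cover, and some minimum vertex cover contains $V_1$ and avoids~$V_0$.
\end{proposition}

Consequently, $(G,h)$ is a no-instance if $h<\LP(G)$. Otherwise it is equivalent to the instance $(G[V_{1/2}],h-|V_1|)$, which has at most $2(h-|V_1|)$ vertices. We call this the \emph{NT kernel}.

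\begin{proposition}\label{prop:vc}
Up to polynomial factors, \VC can be solved in time $1.25284^h$~\cite{HN} and in time $2.3146^{h-\LP(G)}$~\cite{LNRRS}. If for every fixed $d$, $d$-SAT on $N$ variables can be solved in time $2^{O(N\log\log N/\sqrt{\log N})}$, then \VC can be solved in time $2^{O(h\log\log h/\sqrt{\log h})}$~\cite[Theorem~1.1]{KPSXZ}.
\end{proposition}

\paragraph{Comparing stable matchings.}
The next three lemmas are standard without ties (see~\cite{GI}). We include proofs that also cover ties.

\begin{lemma}\label{lem:opp}
Let $M$ and $M'$ be stable.
\begin{enumerate}[(i)]
\item They match the same agents.
\item If $\{u,v\}\in M$, then $u$ prefers $M$ if and only if $v$ prefers~$M'$. In particular, $u$ is indifferent if and only if $v$ is.
\item Without ties, or under super-stability, an indifferent agent has the same partner in both.
\end{enumerate}
\end{lemma}
\begin{proof}
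Let $A$ and $A'$ be the sets of agents that prefer $M$ and $M'$, respectively. If $u\in A$, then $\{u,M(u)\}$ is not in $M'$ and does not block it, so $M(u)\in A'$. Thus $M$ maps $A$ injectively into~$A'$, and likewise $M'$ maps $A'$ injectively into~$A$. Both maps are therefore bijections. This gives (ii). It also gives (i), since an agent matched in only one of the matchings would lie in $A\cup A'$.

Without ties, (iii) is trivial. Under super-stability, a pair $\{u,v\}\in M\setminus M'$ with $u$ indifferent would block~$M'$, because $v$ is indifferent too.
\end{proof}

We write $s$ for the common size of the stable matchings and $R$ for the set of agents they match.

\begin{lemma}\label{lem:median}
For any stable matchings $N_1,N_2,N_3$ there is a stable matching $N$ such that every agent finds $N$ at least as good as two of them.
\end{lemma}
\begin{proof}
Call $i$ a \emph{median index} for $u$ if $u$ finds at least two of the three matchings at least as good as~$N_i$, and at least two at most as good. Median indices exist, and if $i$ is one, then $j$ is one exactly when $u$ is indifferent between $N_i$ and~$N_j$. Let $i(u)$ be the smallest median index and put $N(u):=N_{i(u)}(u)$. If $v=N(u)\neq\bot$, then by Lemma~\ref{lem:opp}(ii), $u$ and $v$ compare each $N_j$ with $N_{i(u)}$ in opposite ways. Hence they have the same median indices, and $N(v)=u$. So $N$ is a matching with the required property.

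Suppose that $\{u,v\}$ blocks~$N$. Each of $u$ and $v$ finds $N$ at least as good as two of the three matchings, so both find it at least as good as some~$N_j$. The pair does not block~$N_j$, so it belongs to~$N_j$. Then $v\succeq_u N(u)\succeq_u N_j(u)=v$, and likewise for~$v$. Neither preference is strict, so we are in the case of super-stability. But there Lemma~\ref{lem:opp}(iii) gives $N(u)=N_j(u)=v$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:test}
Let $S$ be a set of agents with acceptable partners in~$M_1$. With one call to Proposition~\ref{prop:sr}(i) or~(iii) and linear extra time, one can find a stable matching in which all agents of $S$ are content, or conclude that there is none.
\end{lemma}
\begin{proof}
Delete every pair $\{u,w\}$ with $u\in S$ and $M_1(u)\succ_u w$. A stable matching of the new profile that matches all of $S$ makes these agents content. It is stable in~$\PP$, because every deleted pair contains an agent who strictly prefers its own partner. Conversely, a matching as desired is stable in the new profile and matches all of~$S$. By Lemma~\ref{lem:opp}(i), so does then every stable matching of the new profile.
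\end{proof}

\section{Algorithms for Incremental Stable Roommates}\label{sec:algo}

Until Section~\ref{sec:ties}, preferences have no ties. Our goal is the following.

\begin{theorem}\label{thm:main}
Given an instance of \ISR without ties, in $O(n+m)+k^{O(1)}$ time one can either reject it correctly or compute both
\begin{enumerate}[(a)]
\item an equivalent instance $(G,h)$ of \VC with $h\le k/2$ and at most $k$ vertices, and
\item an equivalent instance of \ISR with at most $2k$ agents and distance bound at most~$k$.
\end{enumerate}
A solution of either instance can be turned into a solution of the input within the same time.
\end{theorem}

As $\sqrt{1.25284}<1.1194$ with room to absorb polynomial factors in~$k$, Proposition~\ref{prop:vc} then yields:

\begin{corollary}\label{cor:time}
\ISR without ties can be solved in $O(n+m+1.1194^k)$ time. Under the assumption on $d$-SAT in Proposition~\ref{prop:vc}, it can be solved in $O(n+m)+2^{O(k\log\log k/\sqrt{\log k})}$ time.
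\end{corollary}

The proof has three steps.
\begin{enumerate}
\item We define a conflict graph on the agents, whose vertex covers describe who has to accept a worse partner (Section~\ref{sec:conflict}). This already reduces \ISR to \VC in polynomial time.
\item Building that graph on the whole input is too slow. We therefore show how to discard all but $O(k^3)$ agents first, in $O(n+m+k^4)$ time (Section~\ref{sec:linear}).
\item We apply Proposition~\ref{prop:nt} to the conflict graph of the small instance (Section~\ref{sec:kernel}).
\end{enumerate}

\subsection{The conflict graph}\label{sec:conflict}

Let $Q$ be the set of pairs of $M_1$ that lie in some stable matching, and let $V(Q)$ be the set of their agents. Put
\[
k_0:=(|M_1|-|Q|)+(s-|Q|).
\]
Both summands are nonnegative, since $V(Q)\subseteq R$. Comparing a stable matching with one that contains a given pair of~$Q$, we get from Lemma~\ref{lem:opp}(ii) and~(iii):

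\begin{observation}\label{obs:one}
Let $\{u,v\}\in Q$ and let $M$ be stable. If $\{u,v\}\in M$, then both agents are content in~$M$. Otherwise exactly one of them is.
\end{observation}

Hence an acceptable pair of $M_1$ lies in $Q$ if and only if Lemma~\ref{lem:test}, applied to its two agents, returns a matching that contains it. So $Q$ can be computed in polynomial time. By the same lemma, so can the following graph.

\begin{construction}
The \emph{conflict graph} $H$ has vertex set $V(Q)$. Two agents are adjacent if there is no stable matching in which both are content.
\end{construction}

For a stable matching~$M$, let $L(M)$ be the set of agents of $V(Q)$ that are not content in~$M$.

\begin{lemma}\label{lem:conflict}
\begin{enumerate}[(i)]
\item For every stable $M$, the set $L(M)$ is a vertex cover of~$H$, and $\dist(M_1,M)=k_0+2|L(M)|$.
\item For every vertex cover $C$ of~$H$, a stable matching $M$ with $L(M)\subseteq C$ exists and can be found in polynomial time.
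\end{enumerate}
Thus $(\PP,M_1,k)$ has a solution if and only if $H$ has a vertex cover of size at most $\lfloor (k-k_0)/2\rfloor$.
\end{lemma}
\begin{proof}
(i) Two content agents are not adjacent, so $L(M)$ is a vertex cover. By Observation~\ref{obs:one}, $|M_1\cap M|=|Q|-|L(M)|$. Substitute this into $\dist(M_1,M)=|M_1|+s-2|M_1\cap M|$.

(ii) We show by induction on $|S|$ that, for every independent set $S$ of~$H$, all agents of $S$ are content in some stable matching. For $|S|\le2$ this follows from the definitions of $Q$ and~$H$. Otherwise take distinct $u_1,u_2,u_3\in S$ and stable matchings $N_i$ in which $S\setminus\{u_i\}$ is content. Every agent of $S$ is content in at least two of them, and hence in the matching given by Lemma~\ref{lem:median}. Now take $S=V(Q)\setminus C$ and apply Lemma~\ref{lem:test}.
\end{proof}

\begin{example}\label{ex:triangle}
Let $M_1=\{a_0a_1,\,b_1b_2,\,a_2a_3\}$, where $uv$ abbreviates $\{u,v\}$, and let $\PP$ be
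\begin{align*}
a_0&\colon a_1\succ b_0, & a_1&\colon a_2\succ b_1\succ a_3\succ a_0, & a_2&\colon a_3\succ b_2\succ a_1, & a_3&\colon b_3\succ a_1\succ a_2,\\
b_0&\colon a_0\succ b_1, & b_1&\colon b_0\succ a_1\succ b_2, & b_2&\colon b_1\succ a_2\succ b_3, & b_3&\colon b_2\succ a_3.
\end{align*}
There are four stable matchings (see Lemma~\ref{lem:ladder}). One consists of the pairs $a_ib_i$. For $i=1,2,3$, another arises from it by switching to $a_{i-1}a_i$ and $b_{i-1}b_i$. Thus $Q=M_1$ and $k_0=1$. The graph $H$ is a triangle on $a_0,b_2,a_2$ together with three isolated vertices, and the least distance is $1+2\cdot2=5$.
\end{example}

\paragraph{Parameterizing above lower bounds.}
A \emph{fractional stable matching}~\cite{AR,TS} is a vector $x\in\mathbb{R}_{\ge0}^E$ with $\sum_v x_{uv}\le1$ for every agent~$u$ and
\begin{equation}\label{eq:frac}
x_{uv}+\sum_{w\succ_u v}x_{uw}+\sum_{w\succ_v u}x_{vw}\ge1\qquad\text{for all }\{u,v\}\in E.
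\end{equation}
Let $\lambda$ be the minimum of $|M_1|+x(E)-2x(M_1\cap E)$ over these vectors. For the incidence vector of a stable matching this expression is its distance from~$M_1$. So $\lambda$, like~$k_0$, is a lower bound on that distance.

\begin{theorem}\label{thm:above}
\ISR without ties reduces in polynomial time to the \VC instance $(H,h)$ with $h=\lfloor(k-k_0)/2\rfloor$, and $h-\LP(H)\le(k-\lambda)/2$. In particular, it can be solved in $1.1194^{k-k_0}\cdot n^{O(1)}$ time and in $1.5214^{k-\lambda}\cdot n^{O(1)}$ time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:conflict} and Proposition~\ref{prop:vc}, it suffices to prove $\lambda\le k_0+2\LP(H)$. Let $V_0,V_{1/2},V_1$ be the partition of Proposition~\ref{prop:nt} for~$H$, and let $y$ be the corresponding fractional cover. The set $V_0$ is independent and has no neighbor in~$V_{1/2}$. By Lemma~\ref{lem:conflict}(ii) there is a nonempty family of stable matchings such that every agent of $V_0$ is content in all of them, and every agent of $V_{1/2}$ is content in at least one.

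Let $\beta(u)$ and $\gamma(u)$ be the best and the worst partner of $u$ in this family. By Lemma~\ref{lem:opp}(ii), $\beta(u)=v$ if and only if $\gamma(v)=u$. We may therefore define $x$ by letting each $u\in R$ put value $\frac12$ on $\beta(u)$ and value $\frac12$ on~$\gamma(u)$. Then every agent of $R$ has total value~$1$, and $x(E)=s$.

We check~\eqref{eq:frac}. It is clear if $\gamma(u)\succeq_u v$ or $\gamma(v)\succeq_v u$. Otherwise consider a member of the family in which $u$ gets~$\gamma(u)$. As $\{u,v\}$ does not block it, $\beta(v)\succ_v u$. Symmetrically $\beta(u)\succ_u v$, so both sums in~\eqref{eq:frac} are at least~$\frac12$.

Next, every $\{u,v\}\in Q$ satisfies $x_{uv}\ge1-y_u-y_v$. This is trivial unless, say, $u\in V_0$ and $v\in V_0\cup V_{1/2}$. In that case $u$ is content in all members of the family, and some member contains $\{u,v\}$ by Observation~\ref{obs:one}. So $\gamma(u)=v$ and $x_{uv}\ge\frac12$. If also $v\in V_0$, then $\gamma(v)=u$ as well, and $x_{uv}=1$. Summing over $Q$ gives $x(Q)\ge|Q|-\LP(H)$, whence $\lambda\le|M_1|+s-2|Q|+2\LP(H)=k_0+2\LP(H)$.
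\end{proof}

\subsection{Preprocessing in linear time}\label{sec:linear}

We look for a large set $Z\subseteq M_1$ of pairs that can safely be kept. Such pairs can then be removed by truncating lists, much as forced pairs are usually handled (cf.~\cite{FIM}).

\begin{lemma}\label{lem:fix}
Given $Z\subseteq M_1$, in $O(n+m)$ time one can either conclude that no solution contains~$Z$, or compute an instance $(\PP',M_1',k')$ with $2(s-|Z|)$ agents and $k'\le k$ whose solutions are exactly the sets $N\setminus Z$, where $N$ is a solution containing~$Z$.
\end{lemma}
\begin{proof}
We may assume $Z\subseteq E$. Apply Lemma~\ref{lem:test} to the agents of~$Z$. If some stable matching contains~$Z$, then $Z\subseteq Q$, and by Observation~\ref{obs:one} we obtain a stable matching $M\supseteq Z$. If we do not, we stop.

Let $V'$ be the set of agents matched by $M\setminus Z$. Say that $z\notin V'$ \emph{threatens} $w\in V'$ if $w\succ_z M(z)$. Whenever $z$ threatens~$w$, delete all pairs $\{w,w'\}$ with $z\succ_w w'$. Let $\PP'$ be what remains of the profile on~$V'$.

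Let $N\supseteq Z$ be stable. It agrees with $M$ outside~$V'$, so every $w\in V'$ prefers $N(w)$ to all agents threatening it. Hence $N\setminus Z$ is a perfect stable matching of~$\PP'$. Taking $N=M$, we see from Lemma~\ref{lem:opp}(i) that all stable matchings of $\PP'$ are perfect.

Conversely, let $N'$ be stable in~$\PP'$. Every $w\in V'$ prefers $N'(w)$ to all agents threatening it. So $N'\cup Z$ is blocked neither by a deleted pair nor by a pair with exactly one agent in~$V'$. The pairs of $\PP'$ do not block it, and a pair outside $V'$ that blocked it would block~$M$. Thus $N'\cup Z$ is stable.

Finally, let $M_1'$ consist of the pairs of $M_1$ inside~$V'$, and put $r:=|M_1\setminus(Z\cup M_1')|$. Then $\dist(M_1,N'\cup Z)=\dist(M_1',N')+r$. Set $k':=k-r$, and stop if this is negative.
\end{proof}

\paragraph{A formula for the stable matchings.}
The \emph{double} of $\PP$ is the bipartite profile with agents $u'$ and $u''$ for every agent~$u$. Both rank the copies on the other side as $u$ ranks the originals. A stable matching $M$ of $\PP$ lifts to the stable matching $\widetilde M=\{\{u',M(u)''\}\mid u\in R\}$ of the double.

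Let $F$ be the set of pairs $\{u,v\}$ such that $\{u',v''\}$ lies in a stable matching of the double. By symmetry, the order of $u$ and $v$ does not matter. We compute $F$ in $O(n+m)$ time by Proposition~\ref{prop:sr}(ii). It contains every stable matching of~$\PP$. By Lemma~\ref{lem:opp}(i), the stable matchings of the double match exactly the copies of~$R$, so all pairs of $F$ lie inside~$R$.

\begin{lemma}\label{lem:formula}
Let $\mu$ assign to every $u\in R$ an agent $\mu(u)$ with $\{u,\mu(u)\}\in F$. Then $\mu$ is the partner map of a stable matching if and only if
\begin{align}
&\bigl(\mu(u)\succ_u v\Leftrightarrow u\succ_v\mu(v)\bigr)\text{ and }\bigl(\mu(v)\succ_v u\Leftrightarrow v\succ_u\mu(u)\bigr) &&\text{for all }\{u,v\}\in F,\label{eq:F}\\
&\mu(u)\succ_u v\text{ or }\mu(v)\succ_v u &&\text{for all }\{u,v\}\in E\setminus F\text{ inside }R.\label{eq:E}
\end{align}
\end{lemma}
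\begin{proof}
Let $M$ be stable. Condition~\eqref{eq:F} is Lemma~\ref{lem:opp}(ii), applied to $\widetilde M$ and a stable matching of the double that contains $\{u',v''\}$. Condition~\eqref{eq:E} holds since such a pair is not in $M$ and does not block it.

Conversely, assume both conditions. If $\mu(u)=v$, then~\eqref{eq:F} rules out both $u\succ_v\mu(v)$ and $\mu(v)\succ_v u$, so $\mu(v)=u$. Hence $\mu$ is a perfect matching of~$R$, and by \eqref{eq:F} and~\eqref{eq:E} no pair inside $R$ blocks it. Now let $\{u,z\}\in E$ with $z\notin R$. Then $u\in R$, as otherwise this pair would block every stable matching. Some stable matching of the double contains $\{u',\mu(u)''\}$, and it leaves $z''$ unmatched. Therefore $\mu(u)\succ_u z$, and $\{u,z\}$ does not block.
\end{proof}

A \emph{literal} is an inequality $\sigma x_u\ge a$, where $x_u$ is an integer variable, $\sigma\in\{+1,-1\}$, and the \emph{threshold} $a$ is an integer. The negation of a literal is again a literal. A \emph{clause} is a disjunction of two literals on different variables.

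\begin{construction}\label{con:formula}
Call $u\in R$ \emph{displaced} if it has no partner in~$M_1\cap F$. Number the $F$-neighbors of each $u\in R$ from worst to best by consecutive integers. Give the number~$0$ to $M_1(u)$, or to an arbitrary $F$-neighbor if $u$ is displaced. Let $x_u$ stand for the number of~$\mu(u)$. Every comparison in Lemma~\ref{lem:formula} is then a literal, and every equivalence amounts to two clauses. We let $\Phi$ be the set of clauses that express \eqref{eq:F} and~\eqref{eq:E}.
\end{construction}

The set $\Phi$ can be built in $O(n+m)$ time and has at most four clauses on any two variables. The latter property lets us locate the solutions with few nonzero entries.

\begin{lemma}\label{lem:support}
Let $\Phi$ be a set of clauses on variables $(x_u)_{u\in R}$, with thresholds of absolute value $O(|R|)$ and at most four clauses on any two variables. Given~$K$, one can compute in $O(|R|+|\Phi|+K^4)$ time a set $W\subseteq R$ of size $O(K^3)$ with the following property. If $x$ satisfies $\Phi$ and has at most $K$ nonzero entries, then some $y$ satisfies~$\Phi$, vanishes outside~$W$, and has $y_u$ between $0$ and $x_u$ for every~$u$.
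\end{lemma}
\begin{proof}
Call a literal \emph{positive} if its threshold is at least~$1$, that is, if it is false at~$0$. A clause with two positive literals is a \emph{demand}. A clause with exactly one is an \emph{implication}: we read it as $L\Rightarrow L'$, where both $L$ and $L'$ are positive.

\emph{Few demands suffice.} Greedily choose a maximal set of demands on pairwise disjoint variables. If it has more than $K$ members, then no $x$ as in the statement exists, and we return $W=\emptyset$. Otherwise the set $C$ of their at most $2K$ variables meets every demand. For each $u\in C$ and each sign~$\sigma$, consider the demands with a literal $\sigma x_u\ge a$. \emph{Mark} the $4K+1$ of them with the largest~$a$, or all of them if there are fewer. Call the $O(K^2)$ literals of the marked demands \emph{seeds}.

We claim that a vector $y$ with at most $K$ nonzero entries that satisfies the marked demands satisfies all demands. An unmarked demand has a literal $\sigma x_u\ge a$ with $u\in C$. The $4K+1$ demands marked for $(u,\sigma)$ involve at least $K+1$ variables other than~$x_u$. One of these is zero in~$y$, so $y$ satisfies the corresponding demand through a literal $\sigma x_u\ge a'$ with $a'\ge a$. This proves the claim.

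\emph{The set $W$.} For a seed~$L$, let $\cl(L)$ be the smallest set of positive literals that contains $L$ and is closed under the implications and under lowering a threshold to any value at least~$1$. A vector that satisfies $\Phi$ and $L$ satisfies all of~$\cl(L)$. Let $W$ consist of the variables of those sets $\cl(L)$ that involve at most $K$ variables. Then $|W|=O(K^3)$.

\emph{Correctness.} Given~$x$, let $T$ be the union of the sets $\cl(L)$ over all seeds $L$ that are true under~$x$. All literals of $T$ are true under~$x$. Hence $T$ involves at most $K$ variables, all of them in~$W$, and each with only one sign. If $x_u$ occurs in $T$ with sign $\sigma$ and largest threshold~$a$, put $y_u:=\sigma a$. Otherwise put $y_u:=0$. Then $y_u$ lies between $0$ and~$x_u$, and the positive literals true under $y$ are exactly those of~$T$.

So $y$ satisfies the implications. It satisfies the marked demands, each of which has a seed true under~$x$, and by the claim it satisfies all demands. Any remaining clause has a literal that is true at both $x_u$ and~$0$, and therefore at~$y_u$.

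\emph{Running time.} By bucket sort we order, for every $(u,\sigma)$, the demands and the premises of the implications by threshold, in linear total time. To compute $\cl(L)$, we store for each $(u,\sigma)$ reached so far its largest threshold and a pointer to the first implication not yet applied. We abort as soon as $K+1$ variables have been reached. Each applied implication joins two reached variables, so at most $4\binom{K+1}{2}$ are applied. Each seed thus takes $O(K^2)$ time, including the resetting of pointers.
\end{proof}

\begin{lemma}\label{lem:cubic}
In $O(n+m+k^4)$ time one can either reject an instance correctly or compute an equivalent instance with $O(k^3)$ agents and distance bound at most~$k$. Its solutions extend to solutions of the input by adding a known set of pairs.
\end{lemma}
\begin{proof}
A solution $M$ has $|M\setminus M_1|\le k$, so at most $2k$ agents $u\in R$ have $M(u)\ne M_1(u)$. These include all displaced agents, and we reject if there are more than $2k$ of those. They also include all $u$ with $x_u\neq0$, where $x$ is the vector of~$M$.

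Apply Lemma~\ref{lem:support} to Construction~\ref{con:formula} with $K=2k$. Let $Z$ consist of the pairs of $M_1$ that contain an agent of $R\setminus W$ who is not displaced. All but $O(k^3)$ agents of $R$ are covered by~$Z$.

Suppose that $M$ is a solution with vector~$x$, and let $y$ be as in Lemma~\ref{lem:support}. Each $y_u$ lies between $0$ and~$x_u$, so it is the number of an $F$-neighbor of~$u$. By Lemma~\ref{lem:formula}, $y$ describes a stable matching~$N$. It contains $Z$ since $y$ vanishes outside~$W$. It contains $M\cap M_1$, since the agents of these pairs are not displaced and have $x_u=0$, hence $y_u=0$. As $|N|=|M|$, it is a solution too. Now apply Lemma~\ref{lem:fix} to~$Z$.
\end{proof}

\subsection{A linear kernel}\label{sec:kernel}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:cubic}. From now on all notation refers to the resulting instance, so that polynomial time means $k^{O(1)}$. Compute~$H$ and the partition $V_0,V_{1/2},V_1$ of Proposition~\ref{prop:nt}. By Lemma~\ref{lem:conflict}, we may reject unless $\LP(H)\le\lfloor(k-k_0)/2\rfloor$.

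For (a), output the NT kernel of $(H,\lfloor(k-k_0)/2\rfloor)$. A cover of it, together with~$V_1$, gives a solution by Lemma~\ref{lem:conflict}.

For (b), let $Z$ be the set of pairs of $Q$ with both agents in~$V_0$. If there is a solution, then a minimum vertex cover that avoids $V_0$ yields one in which all of $V_0$ is content. By Observation~\ref{obs:one}, this solution contains~$Z$. Every pair of $Q\setminus Z$ has an agent in $V_{1/2}\cup V_1$, so
\[
s-|Z|=(s-|Q|)+|Q\setminus Z|\le k_0+|V_{1/2}\cup V_1|\le k_0+2\LP(H)\le k .
\]
Lemma~\ref{lem:fix} now leaves at most $2k$ agents.
\end{proof}

\subsection{Preferences with ties}\label{sec:ties}

With ties, both agents of a pair of $M_1$ may be content although they are separated, so Observation~\ref{obs:one} fails. We restore it by keeping only one matching from each class of equally good ones.

\begin{theorem}\label{thm:ties}
Under strong stability and under super-stability, \ISR with ties reduces in polynomial time to \VC with budget at most~$k/2$. In particular, it can be solved in $n^{O(1)}+O(1.1194^k)$ time.
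\end{theorem}
\begin{proof}
Consider strong stability first. Call two matchings \emph{equivalent} if all agents are indifferent between them. Whether a pair blocks depends only on the tie classes of its agents' partners. Hence a matching equivalent to a stable one is stable.

Enumerate $E$ as $e_1,\dots,e_m$. Give $e_i$ the weight~$2^i$, plus $2^{m+1}$ if $e_i\in M_1$. Different sets of pairs then have different weights, and a larger intersection with $M_1$ means a larger weight. For a stable matching~$M$, let $M^*$ be the heaviest matching equivalent to it. The matchings equivalent to $M$ are the perfect matchings of the graph on $R$ whose edges are the pairs $\{u,v\}\in E$ with $v\sim_u M(u)$ and $u\sim_v M(v)$. So $M^*$ can be found in polynomial time~\cite{Edmonds}. The same agents are content in $M$ and in~$M^*$, and $\dist(M_1,M^*)\le\dist(M_1,M)$. Call a stable matching $M$ \emph{canonical} if $M=M^*$. Under super-stability, put $M^*:=M$, so that all stable matchings are canonical.

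We claim that an agent $u$ who is indifferent between canonical matchings $M$ and $M'$ has the same partner in both. Under super-stability this is Lemma~\ref{lem:opp}(iii). Under strong stability, suppose otherwise. By Lemma~\ref{lem:opp}(i), $u$ lies on an alternating cycle of $M\Delta M'$, and by Lemma~\ref{lem:opp}(ii) all agents on this cycle are indifferent. Switching along the cycle turns each of $M$ and $M'$ into an equivalent matching, and one of the two becomes heavier. This contradiction proves the claim.

Now redefine $Q$ as the set of pairs of $M_1$ that lie in a canonical matching, and define $k_0\ge0$ and $H$ from it as before. By the claim and Lemma~\ref{lem:opp}(ii), Observation~\ref{obs:one} holds for all canonical~$M$. Lemmas~\ref{lem:median} and~\ref{lem:test} hold with ties, and we follow each use of Lemma~\ref{lem:test} by the step from $M$ to~$M^*$. Thus $Q$ and $H$ are computable in polynomial time, and the proof of Lemma~\ref{lem:conflict} applies word for word to canonical matchings. If there is a solution, then there is a canonical one. Hence the instance is equivalent to $(H,\lfloor(k-k_0)/2\rfloor)$. The running time follows from the NT kernel and Proposition~\ref{prop:vc}.
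\end{proof}

\section{Incremental Stable Roommates is as hard as Vertex Cover}\label{sec:hard}

Feder's reduction~\cite{Feder92}, in the form used in~\cite{BCKLN}, has four agents for each vertex and turns a cover of size~$h$ into distance~$4h$. We get closer to $2h$ by letting the gadgets of consecutive vertices on a path share agents. In this section there are no ties.

\begin{construction}\label{con:ladder}
Let $G$ be a graph whose $N$ vertices are partitioned into $p$ paths, where single vertices count as paths. The edges of $G$ that are not on these paths are \emph{chords}. For each path $v_1,\dots,v_\ell$ create agents $a_0,\dots,a_\ell$ and $b_0,\dots,b_\ell$, and identify $a_i$ with $v_i$ for $i\ge1$. Their lists are
\[
a_i\colon\ a_{i+1}\succ b_i\succ[\text{agents joined to $a_i$ by a chord}]\succ a_{i-1},
\qquad
b_i\colon\ b_{i-1}\succ a_i\succ b_{i+1}.
\]
Agents that do not exist are omitted, and the bracket is ordered arbitrarily. We call the pairs $\{a_i,b_i\}$ \emph{rungs}, and we call $\{a_{i-1},a_i\}$ and $\{b_{i-1},b_i\}$ the \emph{rails of~$v_i$}. The matching $M_1$ contains the first rail of $v_i$ for odd~$i$, and the second for even~$i$.
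\end{construction}

There are $2(N+p)$ agents, and $|M_1|=N$. For a one-vertex path the preferences are those of Feder's gadget. Example~\ref{ex:triangle} is the construction for a triangle with $p=1$.

Let $I\subseteq V(G)$ contain no two consecutive vertices of a path. We let $M_I$ be the perfect matching that consists of both rails of every vertex in~$I$ and of all rungs disjoint from these rails.

\begin{lemma}\label{lem:ladder}
The stable matchings of Construction~\ref{con:ladder} are exactly the matchings $M_I$ for the independent sets $I$ of~$G$.
\end{lemma}
\begin{proof}
Let $I$ be independent. If the rung $\{a_i,b_i\}$ is not in~$M_I$, then $v_{i+1}\in I$ or $v_i\in I$, so $a_i$ or $b_i$ has its first choice. If $v_i\notin I$, then $a_i$ is matched to $a_{i+1}$ or~$b_i$, and $b_{i-1}$ is matched to $b_{i-2}$ or~$a_{i-1}$. In that case neither a rail of $v_i$ nor a chord at $v_i$ blocks. Every chord has an end outside~$I$, so $M_I$ is stable.

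Conversely, let $M$ be stable, and compare it with the stable matching~$M_\emptyset$. By Lemma~\ref{lem:opp}, $M$ is perfect, and it contains no chord, since both ends of a chord prefer their rungs. For each path, $M$ thus contains either the rung $\{a_0,b_0\}$ or both rails of~$v_1$. Removing these pairs and continuing along the path shows that $M=M_I$ for some $I$ without consecutive vertices. A chord with both ends in $I$ would block~$M_I$, so $I$ is independent.
\end{proof}

\begin{theorem}\label{thm:converse}
Let $(G,h)$ be an instance of \VC.
\begin{enumerate}[(i)]
\item For any partition of $G$ into $p$ paths, Construction~\ref{con:ladder} with $k:=2h+p$ is an equivalent instance of \ISR. It satisfies $k-k_0=2h$ and $k-\lambda\le2(h-\LP(G))$.
\item In polynomial time one can decide $(G,h)$ or compute an equivalent instance of \ISR with $k\le3h$.
\end{enumerate}
\end{theorem}
\begin{proof}
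(i) Since $|M_1\cap M_I|=|I|$, we have $\dist(M_1,M_I)=N+(N+p)-2|I|=p+2(N-|I|)$. With Lemma~\ref{lem:ladder}, this gives the equivalence. Every pair of $M_1$ lies in some $M_{\{v\}}$, so $Q=M_1$ and $k_0=p$.

It remains to show $\lambda\ge p+2\LP(G)$. Let $x$ be a fractional stable matching. For a rung, inequality~\eqref{eq:frac} reads $x_{a_ib_i}+x_{a_ia_{i+1}}+x_{b_{i-1}b_i}\ge1$. Every rung and every rail occurs in exactly one of these $N+p$ inequalities. On the other hand, $x(E)\le N+p$, because each agent has total value at most~$1$. Hence $x(E)=N+p$, the vector $x$ vanishes on chords, and every agent has total value exactly~$1$.

Comparing $a_0$ with~$b_0$, then $a_1$ with~$b_1$, and so on, we find that the two rails of each vertex $v$ have a common value~$z_v$. For consecutive vertices, the total value at $a_i$ gives $z_{v_i}+z_{v_{i+1}}\le1$. For a chord $\{u,v\}$, inequality~\eqref{eq:frac} reads $(1-z_u)+(1-z_v)\ge1$. So $1-z$ is a fractional cover of~$G$, and
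\[
|M_1|+x(E)-2x(M_1)=p+2\sum_{v\in V(G)}(1-z_v)\ge p+2\LP(G).
\]

(ii) After passing to the NT kernel, we have $N\le2h$. We use the undirected case of the Gallai--Milgram argument. Start with one-vertex paths, and join two paths whenever an end of one is adjacent to an end of the other. When this stops, choosing one end from each of the $p$ paths gives an independent set. If $p\ge N-h$, then $(G,h)$ is a yes-instance. Otherwise $p<N-h\le h$, and (i) gives $k\le3h$.
\end{proof}

Theorems~\ref{thm:above} and~\ref{thm:converse}(i) show that, up to polynomial factors, \ISR with parameter $k-k_0=2t$ has the same complexity as \VC with budget~$t$. Likewise, \ISR with $k-\lambda\le2t$ has the same complexity as \VC with $h-\LP(G)\le t$. For the parameter $k$ we obtain the following.

\begin{corollary}\label{cor:lower}
Consider \ISR without ties, and let $\varepsilon>0$.
\begin{enumerate}[(i)]
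\item It can be solved in $2^{o(k)}n^{O(1)}$ time if and only if \VC can be solved in $2^{o(h)}|G|^{O(1)}$ time.
\item It can be compressed in polynomial time to $O(k^2)$ bits, but not to $O(k^{2-\varepsilon})$ bits unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.
\item It has no polynomial-time many-one reduction to \VC with $h\le(\frac13-\varepsilon)k$ unless $\mathsf{P}=\mathsf{NP}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) follows from Theorems~\ref{thm:main} and~\ref{thm:converse}(ii). The upper bound in (ii) is Theorem~\ref{thm:main}(a). For the lower bound, Dell and van Melkebeek~\cite{DvM} showed that \VC on $N$ vertices has no polynomial-time compression to $O(N^{2-\varepsilon})$ bits unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, and Theorem~\ref{thm:converse}(ii) gives $k\le3N$.

A reduction as in (iii), composed with Theorem~\ref{thm:converse}(ii), would shrink the budget of a \VC instance by the factor $1-3\varepsilon$. If we take the NT kernel after every round, then $O(\log h)$ rounds decide the instance in polynomial time.
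\end{proof}

\section{Conclusion}\label{sec:concl}

After one linear pass over the preferences, restoring stability at distance~$k$ is a \VC problem on at most $k$ vertices. Any progress on that problem now carries over to \ISR.

Two points remain unsettled. First, for the parameter $k$ itself, we know only that the best constant $c$ in a polynomial-time reduction with $h\le ck$ lies between $\frac13$ and~$\frac12$, assuming $\mathsf{P}\neq\mathsf{NP}$. A converse with $k=2h+o(h)$ would settle it. We have one for graphs given with a partition into $o(h)$ paths, but not for all graphs. Second, our algorithm for preferences with ties has a polynomial overhead rather than a linear one, and we have not determined whether this is necessary.

\begin{thebibliography}{99}\small
\bibitem{AR} H.~G. Abeledo and U.~G. Rothblum. Stable matchings and linear inequalities. \emph{Discrete Applied Mathematics}, 54:1--27, 1994.
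\bibitem{BH} N.~Boehmer and K.~Heeger. Adapting stable matchings to forced and forbidden pairs. In \emph{Proc.\ AAMAS}, 2023. arXiv:2204.10040.
\bibitem{BHN} N.~Boehmer, K.~Heeger, and R.~Niedermeier. Deepening the (parameterized) complexity analysis of incremental stable matching problems. In \emph{Proc.\ MFCS}, 2022. arXiv:2208.01563.
\bibitem{BCKLN} R.~Bredereck, J.~Chen, D.~Knop, J.~Luo, and R.~Niedermeier. Adapting stable matchings to evolving preferences. In \emph{Proc.\ AAAI}, 2020. arXiv:1907.01375.
\bibitem{BG} J.~F. Buss and J.~Goldsmith. Nondeterminism within P. \emph{SIAM Journal on Computing}, 22:560--572, 1993.
\bibitem{CL} C.~T. Cheng and A.~Lin. Stable roommates matchings, mirror posets, median graphs, and the local/global median phenomenon in stable matchings. \emph{SIAM Journal on Discrete Mathematics}, 25:72--94, 2011.
\bibitem{CR} C.~T. Cheng and W.~Rosenbaum. Bridging the gap between stable marriage and stable roommates: A parameterized algorithm for optimal stable matchings. arXiv:2603.26943, 2026.
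\bibitem{CM} \'A.~Cseh and D.~F. Manlove. Stable marriage and roommates problems with restricted edges: Complexity and approximability. \emph{Discrete Optimization}, 20:62--89, 2016.
\bibitem{DM} B.~C. Dean and S.~Munshi. Faster algorithms for stable allocation problems. \emph{Algorithmica}, 58:59--81, 2010.
\bibitem{DvM} H.~Dell and D.~van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. \emph{Journal of the ACM}, 61(4), 2014.
\bibitem{Edmonds} J.~Edmonds. Maximum matching and a polyhedron with 0,1-vertices. \emph{Journal of Research of the National Bureau of Standards}, 69B:125--130, 1965.
\bibitem{Feder92} T.~Feder. A new fixed point approach for stable networks and stable marriages. \emph{Journal of Computer and System Sciences}, 45:233--284, 1992.
\bibitem{Feder94} T.~Feder. Network flow and 2-satisfiability. \emph{Algorithmica}, 11:291--319, 1994.
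\bibitem{FIM} T.~Fleiner, R.~W. Irving, and D.~F. Manlove. Efficient algorithms for generalized stable marriage and roommates problems. \emph{Theoretical Computer Science}, 381:162--176, 2007.
\bibitem{GNOR} Y.~A. Gonczarowski, N.~Nisan, R.~Ostrovsky, and W.~Rosenbaum. A stable marriage requires communication. \emph{Games and Economic Behavior}, 118:626--647, 2019.
\bibitem{Gusfield} D.~Gusfield. Three fast algorithms for four problems in stable marriage. \emph{SIAM Journal on Computing}, 16:111--128, 1987.
\bibitem{GI} D.~Gusfield and R.~W. Irving. \emph{The Stable Marriage Problem: Structure and Algorithms}. MIT Press, 1989.
\bibitem{GP} D.~Gusfield and L.~Pitt. A bounded approximation for the minimum cost 2-SAT problem. \emph{Algorithmica}, 8:103--117, 1992.
\bibitem{HN} D.~G. Harris and N.~S. Narayanaswamy. A faster algorithm for vertex cover parameterized by solution size. In \emph{Proc.\ STACS}, 2024. arXiv:2205.08022.
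\bibitem{Irving} R.~W. Irving. An efficient algorithm for the ``stable roommates'' problem. \emph{Journal of Algorithms}, 6:577--595, 1985.
\bibitem{IM} R.~W. Irving and D.~F. Manlove. The stable roommates problem with ties. \emph{Journal of Algorithms}, 43:85--105, 2002.
\bibitem{IOY} Y.~Iwata, K.~Oka, and Y.~Yoshida. Linear-time FPT algorithms via network flow. In \emph{Proc.\ SODA}, 2014.
\bibitem{KPSXZ} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.
\bibitem{Kunysz} A.~Kunysz. The strongly stable roommates problem. In \emph{Proc.\ ESA}, 2016.
\bibitem{LNRRS} D.~Lokshtanov, N.~S. Narayanaswamy, V.~Raman, M.~S. Ramanujan, and S.~Saurabh. Faster parameterized algorithms using linear programming. \emph{ACM Transactions on Algorithms}, 11(2), 2014.
\bibitem{MNRS} N.~Misra, N.~S. Narayanaswamy, V.~Raman, and B.~S. Shankar. Solving min ones 2-sat as fast as vertex cover. \emph{Theoretical Computer Science}, 506:115--121, 2013.
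\bibitem{NT} G.~L. Nemhauser and L.~E. Trotter. Vertex packings: Structural properties and algorithms. \emph{Mathematical Programming}, 8:232--248, 1975.
\bibitem{TS} C.-P. Teo and J.~Sethuraman. The geometry of fractional stable matchings and its applications. \emph{Mathematics of Operations Research}, 23:874--891, 1998.
\end{thebibliography}

\end{document}
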